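# Nucleation beyond the Spherical Droplet: The Slowest Fronts Control Invasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical Nucleation Theory (CNT) was recently extended to reaction-diffusion systems that break detailed balance. For isotropic media and spherical droplets, it predicts a barrier that diverges as $c^{1-d}$ when the front speed $c$ vanishes. Here we lift both restrictions in dimensions $d=2$ and $3$. When several fields are coupled, a weak anisotropy of dispersal makes the speed depend on the orientation of the front. We prove matching upper and lower bounds on the resulting interface action, allowing all shapes and any number of droplets. CNT is recovered when the slowest speed $\varepsilon$ is large compared with the anisotropy. Closer to the invasion threshold it fails, however weak the anisotropy. In two dimensions the barrier stays bounded if there is one slow axis, and grows as $\ln(1/\varepsilon)$ if there are several. For fourfold anisotropy we obtain the exact coefficient of the logarithm, so the essential singularity of the nucleation probability becomes a power law with a known exponent. In three dimensions, with slow axes spanning space, the barrier grows as $\varepsilon^{-1/2}$ instead of $\varepsilon^{-2}$. We evaluate these laws for competing Lotka–Volterra species.

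## I. Introduction

How unlikely is an invasion when the invader is only barely stronger than the resident? In a bistable community a small inoculum shrinks and a large one spreads, as observed with antagonistic yeast strains [1]. A small inoculum can therefore succeed only through a rare fluctuation. At weak noise $T$ its probability scales as $e^{-U/T}$, where $U$ is the Freidlin–Wentzell quasipotential [2].

Lequin, Biroli and Scalliet [3] computed $U$ for reaction-diffusion systems with several non-conserved fields. Near the binodal, where the speed $c$ of a flat front is small, they found

$$
U_{\rm cl}(c)=\frac{(d-1)^{d-1}S_d}{d}\,\frac{D^d}{g\,c^{d-1}} . \tag{1}
$$

Here $D$ is the diffusivity, $g$ the mobility of the front and $S_d$ the area of the unit sphere. Related theories exist for one non-conserved field [4] and for one conserved field [5]. All of them treat an isotropic medium and follow the radius of a spherical droplet.

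Habitats often have preferred directions, set for instance by a textured substrate or by a grid of wells. At equilibrium, anisotropy changes the shape of the nucleus but leaves the exponent in Eq. (1) intact, because fronts of all orientations stop together. Without detailed balance they can stop at different parameter values. Bennett and Grinstein [6] traced the robust bistability of Toom's model [7] to this mechanism, which also operates in continuum models [8] and in contact processes [9]. The deterministic critical droplets of such media have been studied [9, 10]. We are not aware of a determination of their weak-noise barrier.

In this work we extend the theory of Ref. [3] to anisotropic dispersal and determine how the barrier behaves up to the invasion threshold. Detailed balance is now broken even in the coarse-grained motion of the interface, so the problem no longer reduces to a radius in a potential. We instead construct a reaction coordinate that is defined for every interface and whose growth has a provable minimum cost. Explicit paths show that the resulting bounds have the right order, and the right constant in the fourfold case.

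Section II states the model and the results. Section III derives the interface action and recovers CNT. Section IV proves the new laws. Section V applies them to the Lotka–Volterra (LV) model, and Section VI discusses their scope.

## II. Main Questions and Results

### A. Models and Questions

#### 1. Reaction-Diffusion Models with Anisotropic Dispersal

We consider a vector order parameter in dimension $d=2$ or $3$, evolving as

$$
\partial_t\mathbf u=D\Delta\mathbf u+\mathcal D\mathbf u+\mathbf f(\mathbf u)+\sqrt{2T\mathbf G(\mathbf u)}\,\boldsymbol\xi . \tag{2}
$$

The reaction term $\mathbf f$ is bistable and $\boldsymbol\xi$ is white noise. The operator $\mathcal D$ is a sum of even-order spatial derivatives with small constant matrix coefficients. It describes dispersal that depends on the species and on the direction. Reference [3] treats $\mathcal D=0$.

Close to the binodal, Eq. (2) reduces to a law for the outward speed $V$ of the interface, with an associated action (Sec. III A):

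$$
V=c(\mathbf n)-D\kappa+\eta,\qquad \mathcal A=\frac1{4g}\int dt\oint\eta^2 . \tag{3}
$$

Here $\mathbf n$ is the outward normal, $\kappa$ the sum of the principal curvatures, and $\eta$ the excess speed supplied by the noise. The symbol $\oint$ denotes integration over the interface.

The speed $c(\mathbf n)$ is smooth and even. We assume that its minimum $\varepsilon>0$ is non-degenerate and is attained along $M$ distinct *slow axes* $\pm\mathbf e_1,\dots,\pm\mathbf e_M$. Writing $n_j=\mathbf n\cdot\mathbf e_j$ and $s_j=(1-n_j^2)^{1/2}$, this means that

$$
c(\mathbf n)=\varepsilon+k\,\sigma(\mathbf n),\qquad \sigma_0\min_j s_j^2\le\sigma(\mathbf n)\le\min_j s_j^2 \tag{4}
$$

for some $\sigma_0>0$. The speed $k$ measures the anisotropy, and $k=0$ is the isotropic case. The invasion threshold is $\varepsilon=0$. Below it, flat fronts normal to a slow axis confine any noiseless droplet.

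#### 2. Main Question

A *path* is a family of sets $\Omega_t$, $0<t\le t_{\rm f}$, that stays in a bounded region. The boundaries are smooth and closed, may have any finite number of components, and have an area that vanishes as $t\to0$. The family is smooth in time except at finitely many instants, when components may appear, vanish, merge or split. At those instants we require that the area measure have one-sided weak limits and not jump upward.

We ask for the cost of invasion,

$$
U=\sup_{R>0}\ \inf\{\mathcal A:\ \Omega_{t_{\rm f}}\text{ contains a ball of radius }R\}. \tag{5}
$$

### B. Nucleation Laws

We write $x\asymp y$ when $x/y$ lies between two positive constants that depend only on $\sigma$.

**Theorem.** *(i) For all $k\ge0$ and $\varepsilon>0$,*

$$
U_{\rm cl}(\varepsilon+k)\le U\le\Big[1+(d-1)\frac k\varepsilon\Big]U_{\rm cl}(\varepsilon). \tag{6}
$$

*(ii) For $0<\varepsilon\le k/2$, the barrier obeys the laws in the following table.*

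| Dimension | Slow axes | Barrier | Order of $U_{\rm cl}(\varepsilon)$ |
|---|---|---|---|
| 2 | one | $U\asymp \dfrac{D^2}{gk}$ | $\dfrac{D^2}{g\varepsilon}$ |
| 2 | two or more | $U\asymp \dfrac{D^2}{gk}\ln\dfrac k\varepsilon$ | $\dfrac{D^2}{g\varepsilon}$ |
| 3 | spanning $\mathbb R^3$ | $U\asymp \dfrac{D^3}{gk^{3/2}\varepsilon^{1/2}}$ | $\dfrac{D^3}{g\varepsilon^2}$ |

*(iii) For $d=2$ and the fourfold anisotropy $\sigma=\sin^2\theta\cos^2\theta=(1-\cos4\theta)/8$, as $\varepsilon/k\to0$,*

$$
\boxed{\,U=[\mu+o(1)]\,\frac{D^2}{gk}\,\ln\frac k\varepsilon\,} \tag{7}
$$

*where*

$$
\mu=\min_{\psi(0)=\psi(1)=0}\frac{\int_0^1\psi^2\,\int_0^1\psi'^2}{\int_0^1\psi^4}\approx6.16 . \tag{8}
$$

At $k=0$, part (i) gives Eq. (1) with no assumption on the shape. It also shows that CNT survives for $\varepsilon\gg k$. Parts (ii) and (iii) give the laws that replace it for $\varepsilon\ll k$. Inserting the angular mean of $c$ in Eq. (1) would not repair CNT, since that gives a finite barrier at threshold in every case.

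The theorem is proved for the action (3). The passage from Eq. (2) to Eq. (3) is a first-order perturbative calculation, with the same status as in Ref. [3].

A heuristic argument, not used in the proofs, explains the last two rows. A large droplet has nearly flat facets normal to the slow axes. Their height obeys a Kardar–Parisi–Zhang (KPZ) equation [11], $\partial_th\simeq\varepsilon+D\Delta h+k|\nabla h|^2+\eta$. The function $e^{kh/D}$ then obeys a heat equation and nearly vanishes at the rim of the facet. A facet of size $L$ is therefore held back by a speed of order $D^2/kL^2$, much less than the value $D/L$ for a sphere. The critical size is $L_{\rm c}\sim D/\sqrt{k\varepsilon}$, and advancing a facet by $dL$ costs about $(D^2/gk)L^{d-3}dL$. Integration up to $L_{\rm c}$ gives both laws.

### C. Application to Competing Species

Anisotropy raises the competitive advantage that an LV invader needs. If the invader diffuses faster along one axis, the barrier remains finite all the way to the new threshold. If the two species disperse differently on a square grid, the invasion probability vanishes there as a power of the excess advantage. Section V gives the coefficients near ecological neutrality.

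## III. From Fields to Interfaces

### A. Motion of Anisotropic Fronts

We use the projection method of Refs. [3, 4]. On the binodal of the isotropic model, assume a stable, gapped standing front $\mathbf u_{\rm fr}(x)$ with linearized operator $\mathcal L$. Let $\mathbf u^\dagger$ solve $\mathcal L^\dagger\mathbf u^\dagger=0$ with $\langle\mathbf u^\dagger,-\mathbf u_{\rm fr}'\rangle=1$, where the brackets denote the $L^2$ product in $x$.

Represent the noise by a force $\mathbf G^{1/2}\boldsymbol\zeta$, whose action is $\frac14\int|\boldsymbol\zeta|^2$. We count $\mathcal D$, $\kappa$, $V$, $\boldsymbol\zeta$ and the departure $\delta\mathbf f$ from the binodal as first-order quantities. Write $\mathbf u=\mathbf u_{\rm fr}(x)+\delta\mathbf u$, with $x$ the signed distance to the interface. At first order,

$$
-V\mathbf u_{\rm fr}'=\mathcal L\,\delta\mathbf u+D\kappa\,\mathbf u_{\rm fr}'+\delta\mathbf f+\mathcal D_{\mathbf n}\mathbf u_{\rm fr}+\mathbf G^{1/2}\boldsymbol\zeta ,
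$$

where $\mathcal D_{\mathbf n}$ is $\mathcal D$ with $\nabla$ replaced by $\mathbf n\,\partial_x$.

Projection on $\mathbf u^\dagger$ gives the law of motion (3), with $\eta=\langle\mathbf u^\dagger,\mathbf G^{1/2}\boldsymbol\zeta\rangle$. By the Cauchy–Schwarz inequality, the cheapest force producing a given $\eta$ costs $\eta^2/4g$ per unit area and time. The coefficients are

$$
c(\mathbf n)=\langle\mathbf u^\dagger,\ \delta\mathbf f+\mathcal D_{\mathbf n}\mathbf u_{\rm fr}\rangle,\qquad g=\langle\mathbf u^\dagger,\mathbf G\mathbf u^\dagger\rangle . \tag{9}
$$

Anisotropic corrections to $D$ and $g$ are of higher order. The correction to $c$ is not, because $c$ is itself small.

For a single field, or for a gradient system, $\mathbf u^\dagger\propto\mathbf u_{\rm fr}'$. Then $\mathbf u^\dagger\cdot\mathcal D_{\mathbf n}\mathbf u_{\rm fr}$ is a total derivative and $k=0$. Within the class (2), the effect thus requires a vector order parameter with non-gradient dynamics.

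### B. Bounding the Quasipotential

From now on we take $D=g=1$.

*Geometric identities.* For a fixed function $\phi$ and a vector field $\mathbf X$,

$$
\frac d{dt}\oint\phi=\oint(\phi\kappa+\mathbf n\cdot\nabla\phi)V,\qquad \oint\nabla_\parallel\cdot\mathbf X=\oint\kappa\,\mathbf n\cdot\mathbf X, \tag{10}
$$

where $\nabla_\parallel$ is the tangential gradient. For $f\ge0$ we also have

$$
\sup f\le\oint\big(|\nabla_\parallel f|+|\kappa|f\big)\quad(d=2),\qquad
\Big(\oint f^2\Big)^{1/2}\le C\oint\big(|\nabla_\parallel f|+|\kappa|f\big)\quad(d=3). \tag{11}
$$

The second is the Michael–Simon inequality [12], with an absolute constant. For the first, let $\mathbf t$ be the unit tangent and $\mathbf t_0$ its value where $f$ is largest. Integrate the derivative of $f\,\mathbf t\cdot\mathbf t_0$ starting from a zero of $\mathbf t\cdot\mathbf t_0$.

*Lower bounds.* Let $X$ be a functional of the interface that starts from zero, cannot jump upward, and tends to infinity on sets containing larger and larger balls. If $p\ge0$, integration along a path shows that

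$$
p(X)\dot X\le\frac14\oint\eta^2\ \text{ for }X_0<X<X_1\quad\Longrightarrow\quad U\ge\int_{X_0}^{X_1}p\,dX. \tag{12}
$$

We will check the hypothesis using $\oint\eta Y\le\frac14\oint\eta^2+\oint Y^2$.

*Upper bounds.* For constant $\eta$, the flow (3) obeys the comparison principle [13] and preserves convexity [14]. A convex solution that contains a ball is locally a Lipschitz graph solving a uniformly parabolic equation, so it stays smooth [15].

Suppose that a convex droplet contains a smooth convex body $\mathcal C$ on which $c+\eta-\kappa\ge v_0>0$. Dilating $\mathcal C$ by a ball lowers the curvature at each normal. Comparison therefore gives the following *growth rule*: after a time $t$, the droplet contains every point within distance $v_0t$ of $\mathcal C$. When this holds with $\eta=0$, the rest of the invasion is free.

### C. Recovery of CNT

We now prove part (i). Write the total area as $A=S_dR^{d-1}$. Every closed interface satisfies

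$$
\oint\kappa^2\ge(d-1)^2A/R^2 .
$$

For $d=2$ this follows from $\oint|\kappa|\ge2\pi$. For $d=3$ it is Willmore's inequality $\oint\kappa^2\ge16\pi$ [16].

Since $0<c\le\varepsilon+k$, the Cauchy–Schwarz inequality gives

$$
\dot A=\oint\kappa(c-\kappa+\eta)\le-p\oint\kappa^2+\oint\eta\kappa,\qquad p=1-\frac{(\varepsilon+k)R}{d-1}.
$$

Hence $p\dot A\le\frac14\oint\eta^2$ while $p\ge0$, and Eq. (12) gives $U\ge\int p\,dA=U_{\rm cl}(\varepsilon+k)$.

For the upper bound, grow a sphere with $\dot R=(d-1)/R-\varepsilon+k$ up to $R_{\rm c}=(d-1)/\varepsilon$. Then $0\le\eta\le2\dot R$, so the cost is at most

$$
S_d\int_0^{R_{\rm c}}R^{d-1}\dot R\,dR=(1+kR_{\rm c})\,U_{\rm cl}(\varepsilon).
$$

Crossing a short interval around $R_{\rm c}$ at unit speed costs arbitrarily little. The growth rule then applies with $\eta=0$. ∎

## IV. Nucleation Close to the Invasion Threshold

We measure lengths in units of $D/2k$, speeds in units of $2k$ and actions in units of $D^d/[g(2k)^{d-1}]$. Then $\varepsilon\le1/4$ and $c=\varepsilon+c_*$, where $c_*=\sigma/2\le s_j^2/2$ for every $j$. Constants $C$ may change from line to line. They never depend on $\varepsilon$ or on the interface.

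### A. Upper Bounds: Faceted Droplets

#### 1. Two Dimensions

Fix $\beta\in(0,1)$. For $0<\omega\le1$, let $\mathcal C_\omega$ be the centered convex body whose curvature at normal angle $\theta$ is

$$
\kappa_\omega(\theta)=\sqrt{c_*^2-2\beta\omega c_*+\omega^2}. \tag{13}
$$

Its boundary closes because $c_*$ is $\pi$-periodic. Its support function is

$$
h(\theta)=\frac14\int_0^{2\pi}\frac{|\sin(\theta-\theta')|}{\kappa_\omega(\theta')}\,d\theta' . \tag{14}
$$

Equation (13) gives $\kappa_\omega\asymp c_*+\omega$, $|\kappa_\omega-c_*|\le\omega$ and $|\partial_\omega\kappa_\omega|\le1$. By Eq. (4), the perimeter is at most $C\omega^{-1/2}$ and $|\partial_\omega h|\le C\omega^{-3/2}$.

We first create $\mathcal C_1$ along $\Omega_t=\sqrt t\,\mathcal C_1$. This has a finite cost, at most $C\int_0^1t^{(d-3)/2}dt$. We then lower $\omega$ from $1$ to $\varepsilon/2$. At the end $c-\kappa_\omega\ge\varepsilon/2$, so further growth is free. Along the way,

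$$
\eta=\dot\omega\,\partial_\omega h+\kappa_\omega-c_*-\varepsilon,\qquad|\kappa_\omega-c_*-\varepsilon|\le3\omega . \tag{15}
$$

*Any number of slow axes.* Take $\dot\omega=-\omega^{5/2}$. Then $|\eta|\le C\omega$ and $\oint\eta^2\le C\omega^{3/2}$, so

$$
U\le C+C\int_{\varepsilon/2}^1\frac{d\omega}\omega\le C\ln\frac1\varepsilon .
$$

*One slow axis.* Place it at $\theta=0$, so that $c_*\asymp\sin^2\theta$. Using $|\sin(\theta-\theta')|\le|\sin\theta|+|\sin\theta'|$ in Eq. (14) gives

$$
|\partial_\omega h|\le C\big(\omega^{-3/2}|\sin\theta|+\omega^{-1}\big),\qquad \int\frac{(\partial_\omega h)^2}{\kappa_\omega}\,d\theta\le C\omega^{-3}.
$$

The faster schedule $\dot\omega=-\omega^{9/4}$ therefore still has $\oint\eta^2\le C\omega^{3/2}$. Its cost is at most $C\int_0^1\omega^{-3/4}d\omega$, which is finite. With the lower bound in Eq. (6), this proves the first row of the table.

#### 2. Three Dimensions

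For each slow axis, take the centered body of revolution whose meridian has radius of curvature $\rho_j=2/(\frac12\sigma_0s_j^2+\omega)$. At polar angle $\theta\le\pi/2$, its other principal radius is

$$
\frac1{\sin\theta}\int_0^\theta\rho_j(\theta')\cos\theta'\,d\theta' .
$$

This is at least $\rho_j(\theta)$, because $\rho_j$ decreases with $\theta$.

Let $\mathcal C_\omega$ be the Minkowski sum of these bodies. The tensors of radii of curvature add, so $\kappa\le2/\max_j\rho_j\le c_*+\omega$ on its boundary. Moreover, $\mathcal C_\omega$ contains the origin and lies in a centered ball of radius $C_1\omega^{-1/2}$.

Create $\mathcal C_1$ as before, and set $\omega_i=4^{-i}$. In stage $i$ the droplet is convex and contains $\mathcal C_{\omega_i}$. We apply the uniform noise $\eta=2\omega_i$ for a time $2C_1\omega_i^{-3/2}$. By the growth rule with $v_0=\omega_i$, the droplet then contains $\mathcal C_{\omega_{i+1}}$. We stop once $\omega_i<\varepsilon/2$, when growth becomes free.

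In stage $i$, the supporting planes normal to the slow axes advance at speed at most $\varepsilon+2\omega_i\le4\omega_i$. These axes span space, so the diameter stays below $C\omega_i^{-1/2}$. By convexity the area stays below $C/\omega_i$. The stage thus costs at most

$$
C\,\omega_i^2\cdot\omega_i^{-1}\cdot\omega_i^{-3/2}=C\omega_i^{-1/2}.
$$

Summing over the stages gives $U\le C\varepsilon^{-1/2}$.

### B. Lower Bounds: A Reaction Coordinate for Arbitrary Interfaces

The diameter is a poor reaction coordinate, since a tiny distant droplet changes it at almost no cost. We count instead how many layers normal to a slow axis contain an appreciable amount of interface.

#### 1. Definition and Evolution

Choose two slow axes $j=1,2$ and a small number $\delta\le1/20$. Constants $C$ may now depend on $\delta$. Let $y_j=\mathbf x\cdot\mathbf e_j$ and $\phi(y)=1/\cosh y$, so that $|\phi'|\le\phi$, $\phi''=\phi-2\phi^3$ and $\int\phi=\pi$. Define

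$$
F_j(z)=\oint\phi(y_j-z),\qquad B_j=\int_{\mathbb R}\min\Big(1,\frac{F_j(z)}\delta\Big)dz,\qquad B=B_1+B_2 . \tag{16}
$$

The *breadth* $B_j$ increases with the area measure and is at most $\pi A/\delta$. If the droplet contains a ball of large radius $R$, then $F_j\ge\delta$ on an interval of length $R$, so $B_j\ge R$. Thus $B$ can be used in Eq. (12).

Its evolution involves the weights and dissipations

$$
W_j(y)=\frac1\delta\int_{F_j(z)<\delta}\phi(y-z)\,dz,\qquad
\mathcal E_j=\oint W_j\,(\kappa^2+s_j^2),\qquad\mathcal E=\mathcal E_1+\mathcal E_2 . \tag{17}
$$

On the interface, $W_j$ is evaluated at $y_j$. Note that $|W_j'|\le W_j\le\pi/\delta$.

Set $r=3$ for $d=2$ and $r=2$ for $d=3$. If $|\nabla_\parallel f|\le3fs_j$, then Eq. (11) and the Cauchy–Schwarz inequality give, with an absolute constant,

$$
\oint f^r\le C\Big(\oint f\Big)^{r-1}\oint f\,(\kappa^2+s_j^2). \tag{18}
$$

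Using both identities (10), the second with $\mathbf X=\phi'\mathbf e_j$, we find

$$
\dot F_j=\oint\Big[-\phi\,(\kappa^2+s_j^2)+2\phi^3s_j^2+(c+\eta)(\phi\kappa+\phi'n_j)\Big].
$$

Since $0<c\le\varepsilon+s_j^2/2$ and $|n_j|\le1-s_j^2/2$,

$$
c\,(|\kappa|+|n_j|)\le\tfrac12\kappa^2+\tfrac12c^2+c|n_j|\le\tfrac12(\kappa^2+s_j^2)+2\varepsilon .
$$

Where $F_j<\delta$, Eq. (18) and $\phi^3\le\phi^r$ bound $2\oint\phi^3$ by $\frac12C_0\delta\oint\phi(\kappa^2+s_j^2)$, with $C_0$ absolute. Integrating over these values of $z$ gives, at almost every time,

$$
\dot B_j\le-\frac{1-C_0\delta}2\,\mathcal E_j+2\varepsilon\oint W_j+\oint\eta\,Y_j,\qquad Y_j=W_j\kappa+W_j'n_j . \tag{19}
$$

#### 2. Two Inequalities

We claim that every interface satisfies

$$
\oint W_j^r\le C\mathcal E_j,\qquad\oint W_j\le C(1+B)^2\mathcal E . \tag{20}
$$

*First inequality.* Drop the index $j$. Since $|F'|\le F$, the condition $F(z')<\delta$ implies $F(z)e^{-|z-z'|}<\delta$. Together with $\phi(y)\le2e^{-|y|}$, this gives

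$$
W(z)F(z)\le\frac2\delta\int_{F(z)e^{-|y|}<\delta}F(z)e^{-|y|}\,dy\le4 .
$$

Consider $f_z=W(y)\phi(y-z)^2$. Because $W(y)\le e^{|y-z|}W(z)$, we have $\oint f_z\le2W(z)F(z)\le8$. Apply Eq. (18) to $f_z$ and integrate over $z$.

*Second inequality.* Let $i\ne j$ be the other axis, and set

$$
\chi(y)=\int_{-\infty}^y\Big(1-\frac\delta\pi W_i\Big).
$$

The integrand is non-negative, and its total integral is the measure of $\{F_i\ge\delta\}$. Hence $0\le\chi\le B_i$. Equation (10) with $\mathbf X=W_j(y_j)\chi(y_i)\mathbf e_i$ gives

$$
\oint W_j\Big(1-\frac\delta\pi W_i\Big)s_i^2\le B_i\oint W_j(|\kappa|+s_j).
$$

Now use $\delta W_j/\pi\le1$ and add $\oint W_js_j^2\le\mathcal E_j$. This yields

$$
\oint W_j(s_i^2+s_j^2)\le\mathcal E+B\Big(2\mathcal E\oint W_j\Big)^{1/2}.
$$

The axes are distinct, so $s_i^2+s_j^2$ is bounded below by a positive constant. The claim follows.

#### 3. Obtaining the Barrier

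Equation (20) implies $\oint W_j^2\le C(1+B)^{3-d}\mathcal E$. For $d=3$ this is immediate. For $d=2$ it follows from $(\oint W_j^2)^2\le\oint W_j\oint W_j^3$. Since also $\oint W_j^2\kappa^2\le C\mathcal E$, there is a constant $C_2$ such that

$$
\oint(Y_1+Y_2)^2\le C_2(1+B)^{3-d}\mathcal E .
$$

Fix $\delta$ with $C_0\delta\le1/2$. As long as $1+B\le\varepsilon^{-1/2}/C$, Eqs. (19) and (20) give

$$
\dot B\le-\frac18\mathcal E+\oint\eta\,(Y_1+Y_2).
$$

The hypothesis of Eq. (12) therefore holds with $p=(1+B)^{d-3}/8C_2$.

For small $\varepsilon$ we obtain $U\ge C^{-1}\ln(1/\varepsilon)$ when $d=2$, and $U\ge C^{-1}\varepsilon^{-1/2}$ when $d=3$. Equation (6) covers the remaining values $\varepsilon\le1/4$. This completes part (ii). ∎

### C. The Exact Coefficient for Fourfold Anisotropy

We now take $d=2$ and $c_*=\frac12\sin^2\theta\cos^2\theta$, so that $\mathbf e_1\perp\mathbf e_2$.

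#### 1. Upper Bound

Let $Q(q)=(q^4-2\beta q^2+1)^{1/2}$ and

$$
I_0=\int_{\mathbb R}\frac{dq}Q,\qquad I_1=\int_{\mathbb R}\frac{(Q-q^2+\beta)^2}Q\,dq .
$$

Appendix A provides a value $\beta\in(0,1)$ for which

$$
I_0I_1/\beta=4\mu . \tag{21}
$$

We use the bodies (13) with this $\beta$. Near each of the four slow directions $\theta_j$, write $\theta=\theta_j+\sqrt{2\omega}\,q$. As $\omega\to0$, we have $c_*/\omega\to q^2$ and $\kappa_\omega/\omega\to Q(q)$. Each facet thus has asymptotic length $L=I_0\sqrt{2/\omega}$.

The estimate $\kappa_\omega\asymp\omega(1+q^2)$ allows dominated convergence in the derivative of Eq. (14). Uniformly in $\theta$,

$$
\partial_\omega h=\frac12\frac{dL}{d\omega}\big[\,|\cos\theta|+|\sin\theta|+o(1)\big].
$$

Choose the schedule $\dot L=2\beta\omega$. By Eq. (15), the ratio $(\eta+\varepsilon)/\omega$ is bounded and tends to $Q-q^2+\beta$ at fixed $q$. Summing over the four facets,

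$$
d\mathcal A=\omega^2\sqrt{\frac2\omega}\,\Big[I_1+o(1)+O\Big(\frac\varepsilon\omega\Big)\Big]dt
=\Big[\frac{I_0I_1}\beta+o(1)+O\Big(\frac\varepsilon\omega\Big)\Big]d\ln L .
$$

Between $\omega=1$ and $\omega=\varepsilon/2$, $\ln L$ grows by $\frac12\ln(2/\varepsilon)$, and the last term integrates to $O(1)$. Hence $U\le[2\mu+o(1)]\ln(1/\varepsilon)$.

#### 2. Lower Bound

Appendix B sharpens Eq. (20): for $i\ne j$ and $B\ge1$,

$$
\oint W_j'^2\le\frac{(1+\delta)^2B_i}{4\mu}\,\mathcal E_j+CB^{2/3}\mathcal E . \tag{22}
$$

The cost of increasing one breadth is thus inversely proportional to the other. This suggests the coordinate

$$
X=\sqrt{B_1^2+B_2^2}+\delta B,\qquad p_j=\Lambda\,\frac{\partial\ln X}{\partial B_j},
$$

where $\Lambda>0$ is fixed below. Using $2B_1B_2\le B_1^2+B_2^2$, we find

$$
\frac{\Lambda\delta}X\le p_j\le\frac{2\Lambda}X,\qquad p_jB_i\le\Lambda\Big(\frac12+\delta\Big).
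$$

Because $s_1^2+s_2^2=1$, we have $\oint W_1W_2\le\pi\mathcal E/\delta$. Likewise $\oint W_j^2\kappa^2\le\pi\mathcal E/\delta$. We separate the curvature terms in $Y_j$ with $(x+y)^2\le(1+\delta)x^2+Cy^2$ and apply Eq. (22):

$$
\oint(p_1Y_1+p_2Y_2)^2\le\frac{(1+\delta)^3(\frac12+\delta)\Lambda}{4\mu}\sum_jp_j\mathcal E_j+CX^{-4/3}\mathcal E .
$$

For small $\delta$, choose $\Lambda$ so that the coefficient of the sum equals $\frac12(1-C_0\delta)-\delta$. Then $\Lambda\to4\mu$ as $\delta\to0$. Equations (19) and (20) now give

$$
\Lambda\frac{\dot X}X-\frac14\oint\eta^2\le\big(-\Lambda\delta^2+CX^{-1/3}+C\varepsilon X^2\big)\frac{\mathcal E}X .
$$

The right side is non-positive for $C<X<\varepsilon^{-1/2}/C$. By Eq. (12), $U\ge\frac12\Lambda\ln(1/\varepsilon)-C$. Letting $\varepsilon\to0$ and then $\delta\to0$ matches the upper bound. Restoring the unit of action $D^2/2gk$ gives Eq. (7). ∎

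## V. Nucleation in the Lotka–Volterra Model

### A. Fronts near Neutrality

Consider a resident $u$ and an invader $v$ in two dimensions, with

$$
\mathbf f=\begin{pmatrix}u(1-u-av)\\ v(1-v-bu)\end{pmatrix},\qquad \mathbf G=\begin{pmatrix}u&0\\0&v\end{pmatrix},\qquad a,b>1 .
$$

This demographic noise cannot create the invader, so we start from a disc of fixed radius. The disc has finite breadths and can be deformed into $\mathcal C_1$ at finite cost. Equation (7) and the upper bound for one slow axis are therefore unchanged.

We evaluate Eq. (9) at leading order in $a+b-2$. The front is then [3]

$$
v=1-u=\tfrac12\big[1-\tanh(x/w)\big],\qquad w^2=\frac{8D}{a+b-2}.
$$

In this limit the total abundance relaxes much faster than the frequency $v/(u+v)$. A source $(\delta u,\delta v)$ changes the frequency by $u\,\delta v-v\,\delta u$, and the linearized frequency equation is self-adjoint. With $\int v'^2dx=1/3w$, this gives

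$$
\mathbf u^\dagger=-3w\,v'\begin{pmatrix}-v\\u\end{pmatrix},\qquad
\Big\langle\mathbf u^\dagger,\begin{pmatrix}\delta u\\\delta v\end{pmatrix}\Big\rangle=3w\int_0^1(u\,\delta v-v\,\delta u)\,dv .
$$

We find $g=3w/5$, and we recover the isotropic speed $w(a-b)/4$ of Ref. [3].

The derivatives of the profile are $v''=4uv(u-v)/w^2$ and $v''''=16uv(u-v)(1-12uv)/w^4$. Their projections are

$$
3w\int_0^1u\,v''\,dv=\frac1{5w},\qquad3w\int_0^1u\,v''''\,dv=-\frac4{7w^3}. \tag{23}
$$

The corresponding terms for the resident have the opposite signs. The first integral says that the faster diffuser has the advantage, as is known near neutrality [17] and for every $a=b>1$ [18].

### B. Uniaxial Dispersal

Let the invader diffuse with coefficients $D(1\pm\nu)$ along two perpendicular axes, with $0<\nu\ll1$. Then

$$
c(\theta)=\frac w4(a-b)+\frac{\nu D}{5w}\cos2\theta .
$$

There is one slow axis, with $k=2\nu D/5w$. The threshold moves from $a=b$ to $a-b=\nu(a+b-2)/10$. Just above it, the barrier is at most a universal multiple of

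$$
\frac{D^2}{gk}=\frac{25D}{6\nu}.
$$

The competition strength sets the position of the threshold but drops out of this bound. The barrier stays finite even though the critical nucleus, defined by $D\kappa=c(\theta)$, has a length that diverges as $\varepsilon^{-1/2}$.

### C. Dispersal on a Square Grid

Let both species hop on a grid of spacing $\ell\ll w$ with the same diffusivity. Suppose that diagonal hops carry fractions $\varphi_u\neq\varphi_v$ of it, and nearest-neighbor hops carry the rest.

Expanding the hopping operator, the anisotropic part of $\mathcal D_{\mathbf n}$ for each species is $\frac1{48}D\ell^2(1-3\varphi)\cos4\theta\,\partial_x^4$. Equation (23) gives

$$
c(\theta)=\bar c+\frac{D\ell^2(\varphi_v-\varphi_u)}{28w^3}\cos4\theta,\qquad k=\frac{2D\ell^2|\varphi_v-\varphi_u|}{7w^3},
$$

where $\bar c$ is the angular mean. The slowest speed $\varepsilon$ is proportional to the excess of $a-b$ over its threshold. By Eq. (7), the Arrhenius factor is a power law,

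$$
\boxed{\,e^{-U/T}=\Big(\frac\varepsilon k\Big)^{\vartheta\,[1+o(1)]},\qquad\vartheta=\frac{35\mu}6\,\frac{Dw^2}{T\ell^2|\varphi_v-\varphi_u|}\,} \tag{24}
$$

This replaces the isotropic prediction $\exp[-{\rm const}/T(a-b)]$ of Ref. [3].

## VI. Discussion and Perspectives

The correspondence between fronts and CNT found in Ref. [3] relies on a single speed describing every orientation. We have shown that it holds for $\varepsilon\gg k$, and we have determined the laws that take over near the threshold. Their ingredients $\varepsilon$, $k$, $D$ and $g$ are still properties of fronts, so they can be measured without observing a nucleation event.

Several ideas used here have precedents. The action (3) with $c=0$ is the propagation part of the sharp-interface Allen–Cahn action [19]. Weighted areas are a standard tool for curvature flows [20]. The picture of a rectangle whose sides become easier to advance as they lengthen recalls bootstrap percolation [21]. Weak-noise KPZ large deviations in a finite system were studied in Ref. [22].

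Our results have three limitations. First, like Refs. [3, 4], we assume that the optimal field trajectory consists of well-formed fronts. We have not proved that the quasipotential of Eq. (2) converges to that of Eq. (3). The limits are taken in order: weak noise, then weak anisotropy at fixed $\varepsilon/k$, then small $\varepsilon/k$.

Second, at finite noise in two dimensions, facets longer than about $D^3/Tgk^2$ should enter the strong-coupling KPZ regime, where Eq. (7) need not apply. On a discrete grid, front pinning provides another cutoff very close to the threshold.

Third, we have not determined the barrier in three dimensions when the slow axes do not span space, nor for dispersal without inversion symmetry. The latter case includes species carried at different speeds by a flow, and would be a natural next application of the method.

## Appendix A: The Optimal Facet

The minimum in Eq. (8) is attained, by the compact embedding of $H_0^1(0,1)$ in $L^4$. The minimizer may be taken non-negative. With $N_1=\int\psi'^2$, $N_2=\int\psi^2$ and $N_4=\int\psi^4$, it satisfies

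$$
\psi''=\frac{N_1}{N_2}\psi-\frac{2N_1}{N_4}\psi^3 .
$$

After rescaling its amplitude and the interval, it is therefore $\psi={\rm cn}(x|m)$ on $(-\mathsf K,\mathsf K)$, for some $m\in(\frac12,1)$. Here $\mathsf K$ and $\mathsf E$ are the complete elliptic integrals of parameter $m$. Setting $\beta=2m-1$, we have

$$
\frac{N_1}{N_2}=\beta,\qquad\frac{2N_1}{N_4}=1+\beta,\qquad\mu=2\mathsf K\,\frac{N_1N_2}{N_4}. \tag{A1}
$$

Let $q=-\psi'/\psi$, which increases from $-\infty$ to $\infty$. The differential equation gives $q'=q^2-\beta+(1+\beta)\psi^2$. The first integral $\psi'^2=(1-\psi^2)(1-m+m\psi^2)$ gives $q'=Q(q)$. Changing variables from $q$ to $x$, we obtain $I_0=2\mathsf K$ and $I_1=(1+\beta)^2N_4$. Equation (21) then follows from Eq. (A1).

To evaluate $\mu$, use

$$
N_2=\frac{2[\mathsf E-(1-m)\mathsf K]}m,\qquad N_1=\frac{2[(2m-1)\mathsf E+(1-m)\mathsf K]}{3m}.
$$

Equation (A1) becomes

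$$
(2m-1)\mathsf E-(1-m)(3m-1)\mathsf K=0,\qquad\mu=4\mathsf K\,[\mathsf E-(1-m)\mathsf K].
$$

The left side of the first equation has derivative $\frac32[\mathsf E+(3m-2)\mathsf K]$. This is positive on $(\frac12,1)$ because $\mathsf E>(1-m)\mathsf K$, so the root is unique. It is $m\approx0.775$, with $\mathsf K\approx2.204$ and $\mathsf E\approx1.195$, which gives $\mu\approx6.16$.

## Appendix B: Proof of the Sharp Inequality

We prove Eq. (22). We drop the index $j$ from $W$, $F$, $y$ and $s$, and write $\partial_l$ for the derivative in arclength.

### 1. Splitting the Weight

Let $\phi_\pm=(\phi\pm\phi')/2$ and $W_\pm=(W\pm W')/2$. These functions are positive, so $W'^2\le W_+^2+W_-^2$.

A direct calculation gives $\phi_+'^2/\phi_++\phi_-'^2/\phi_-=\phi$. By the Cauchy–Schwarz inequality, $W_+'^2/W_++W_-'^2/W_-\le W$. The functions $\psi_\pm=\sqrt{W_\pm}$ therefore satisfy

$$
(\partial_l\psi_+)^2+(\partial_l\psi_-)^2\le\tfrac14Ws^2 . \tag{B1}
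$$

### 2. Weight Carried by One Arc

Let $\gamma$ be a connected piece of interface of length $|\gamma|\ge1$. We claim that

$$
\int_\gamma W_\pm\le1+\delta . \tag{B2}
$$

Let $F_\gamma\le F$ be the contribution of $\gamma$ to $F$, and let the interval $J$ be the projection of $\gamma$ on $\mathbf e_j$. Then

$$
\int_\gamma W_\pm\le\frac1{2\delta}\int_{F_\gamma<\delta}(F_\gamma\mp F_\gamma')\,dz .
$$

A subarc of unit length shows that $F_\gamma(z)\ge e^{-1-{\rm dist}(z,J)}$. Moreover, $F_\gamma$ is monotone on each side of $J$. The set $\{F_\gamma<\delta\}$ thus consists of two half-lines at distance at least $\ln(1/e\delta)$ from $J$.

On these half-lines, $|F_\gamma'|\ge(1-2e^2\delta^2)F_\gamma$. The integrals of $F_\gamma'$ over them are $\delta$ and $-\delta$. Hence $\int_\gamma W_\pm\le(1-2e^2\delta^2)^{-1}$, which is at most $1+\delta$ for $\delta\le1/20$.

For arcs shorter than one we simply have $\int_\gamma W_\pm\le\pi/\delta$.

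### 3. Estimate on Each Arc

Let $\tau=B^{-2/3}$ and fix a sign. On a component $\gamma$ of $\{\psi_\pm>\tau\}$, set $f=\psi_\pm-\tau$ and $\mathcal E_\gamma=\int_\gamma W(\kappa^2+s^2)$. Either $\gamma$ is a closed curve or $f$ vanishes at its ends.

*Case $\mathcal E_\gamma\ge\tau^2$.* On an open arc, $\sup f^2\le\int_\gamma|f\partial_lf|\le C\sqrt{\mathcal E_\gamma}$, by Eq. (B1) and the bounds on $\int_\gamma W_\pm$. On a closed curve the same bound follows from Eq. (11) applied to $W$. Hence

$$
\int_\gamma f^4\le C\sqrt{\mathcal E_\gamma}\le C\mathcal E_\gamma/\tau .
$$

*Case $\mathcal E_\gamma<\tau^2$.* Since $W>\tau^2$ on $\gamma$, we have $\int_\gamma(\kappa^2+s^2)<1$. The total variation of $n_j$ along $\gamma$ is $\int_\gamma|\kappa|s<1/2$, so $\gamma$ is not closed.

If $|\gamma|>2$, then $n_j^2>1/2$ somewhere on $\gamma$, so $n_j$ keeps its sign. The projection of $\gamma$ on $\mathbf e_i$ then has length

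$$
\int_\gamma|n_j|\ge\int_\gamma(1-s^2)\ge|\gamma|-1 .
$$

On this projection $F_i\ge\phi(1)>\delta$. Hence $|\gamma|\le B_i+1$.

Equation (8), rescaled to an interval of length $|\gamma|$, and Eq. (B2) now give

$$
\int_\gamma f^4\le\frac{|\gamma|}\mu\int_\gamma f^2\int_\gamma(\partial_lf)^2\le\frac{(1+\delta)B_i+C}\mu\int_\gamma(\partial_l\psi_\pm)^2 .
$$

The constant $C$ also covers arcs with $|\gamma|\le2$.

### 4. Summation

Sum over the components and over both signs. By Eq. (B1),

$$
\sum_\pm\oint\max(\psi_\pm-\tau,0)^4\le\Big[\frac{(1+\delta)B_i}{4\mu}+CB^{2/3}\Big]\mathcal E_j .
$$

By Eq. (20), the remainder satisfies

$$
\sum_\pm\oint\min(\psi_\pm,\tau)^4\le\tau^2\oint W\le CB^{2/3}\mathcal E .
$$

Combining the two with $(x+y)^4\le(1+\delta)x^4+Cy^4$ and $W'^2\le\psi_+^4+\psi_-^4$ gives Eq. (22). ∎
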